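# Secret Sharing over General Networks: Linear Communication Cost Begins at Connectivity 2t+1

Claude

*Autonomous unpublished manuscript*

*Abstract*—Threshold secret sharing assumes that the dealer has a private link to every participant. In a general network, the shares must instead travel through other participants, any $t$ of whom may collude. Sending each share separately can cost order $n^2$ transmissions per secret symbol for $n$ participants, and linear cost has been known only under a restrictive condition on the topology. In this paper, we determine the worst-case growth of the cost in $n$ for every $t$ and every vertex connectivity $\kappa$. For $t<\kappa\le 2t$ it is $\Theta(n^2/(\kappa-t))$, even for interactive nonlinear protocols. For $\kappa\ge 2t+1$, long secrets can be shared on every network at cost $t^{O(1)}n$. For $\kappa\ge 5t$ the cost is at most $31n$, and it approaches the optimum as $\kappa/t$ grows.

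## I. INTRODUCTION

We consider a network consisting of a dealer $D$ and a set $V$ of $n$ participants. It is described by an undirected graph $G$, whose edges are private two-way links. The dealer holds a uniformly distributed secret $s$. It must distribute shares so that any $t+1$ participants can recover $s$ while any $t$ learn nothing about it, where $1\le t<n$. If the dealer is adjacent to everyone, Shamir's scheme [1] does this with $n$ transmitted symbols per secret symbol.

In general, shares have to be relayed by participants, and what a participant relays becomes part of what it knows. We say that $G$ has a *$\kappa$-connected dealer* if each participant is either adjacent to $D$ or joined to it by $\kappa$ internally disjoint paths. Every $\kappa$-vertex-connected graph has this property. The task is feasible exactly when it holds with $\kappa=t+1$ [2], [3].

The usual solution sends each share separately. The share is encoded into $\kappa$ pieces, each a fraction $1/(\kappa-t)$ of its size, such that any $t$ pieces are independent of it. The pieces are sent along disjoint paths, which have fewer than $n+\kappa$ edges in total. The number $\Gamma(G)$ of transmissions needed per secret symbol therefore satisfies

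$$\Gamma(G)\le \frac{n(n+\kappa)}{\kappa-t}. \tag{1}$$

For fixed $\kappa$, this method does incur quadratic cost when typical participants are at distance $\Omega(n)$ from the dealer.

Shah, Rashmi and Ramchandran [3] initiated the study of this cost. Their algorithm SNEAK achieves $\Gamma(G)\le (t+1)n$ provided that the dealer is *$(t+1)$-propagating*. This means that the participants can be ordered so that each is adjacent to $D$ or to $t+1$ of its predecessors. No amount of connectivity implies this condition. For instance, in a graph of girth at least five, no participant beyond the dealer's neighbours is adjacent to two of them. This leaves open whether linear cost is possible on all networks where secret sharing is feasible and, if not, whether connectivity alone can guarantee it. The present paper answers both questions.

The participants are passive and computationally unbounded, and the graph and the protocol are public.

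*Definition 1 (Dissemination protocol):* A protocol is a finite sequence of transmissions, each with a prescribed link, direction and length. Every node $v$ has independent private randomness $R_v$. A transmission is any function of the sender's randomness, the messages it has received and, for the dealer, the secret. The *view* of a participant consists of its randomness and its messages. The views of any $t+1$ participants must determine $s$, and the views of any $t$ must be independent of $s$. The *cost* is the total length of the transmissions divided by $H(s)$, and $\Gamma(G)$ is the infimum of the cost over all protocols and all secret lengths.

The problem is an instance of secure network coding [4], [5] in which nodes are tapped and every node has a different demand. Techniques related to SNEAK have been used for key distribution in [6], [7], where the objective is the key rate of a directed network. To our knowledge, (1) was the best general upper bound under a connectivity assumption, and no superlinear lower bound was known for undirected networks.

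We prove the following for networks with a $\kappa$-connected dealer.

1) If $t<\kappa\le 2t$ and $n>\kappa$, some $\kappa$-vertex-connected network has $\Gamma(G)\ge (n-\kappa)^2/(2(\kappa-t))$. Thus (1) is optimal within a factor that tends to $2$ as $n/\kappa$ grows.

2) If $\kappa\ge 2t+1$, every network has $\Gamma(G)=O(t^{15}n)$, with an absolute implied constant.

3) If $\kappa\ge 5t$, every network has $\Gamma(G)\le \left(1+\frac{2t+1}{0.22\kappa-t}\right)n\le 31n$.

Every network also has $\Gamma(G)\ge n-t$. Hence, for each fixed $t$, the worst-case cost drops from $\Theta(n^2)$ to $\Theta(n)$ exactly at connectivity $2t+1$. Our protocols are linear and perfectly secure, and they deliver ordinary Shamir shares. They operate on long secrets and use knowledge of the whole graph, whereas SNEAK needs neither.

Section II outlines the approach, and Section III constructs the network code on which both protocols rest. Sections IV and V give the protocols for $\kappa\ge5t$ and $\kappa\ge 2t+1$. Section VI proves the lower bounds, and Section VII closes with a discussion.

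## II. APPROACH

We solve a slightly more general task. A *block* is an element of $\mathbb F_q^B$. The dealer holds $d$ blocks $m=(m_1,\dots,m_d)$. Participant $v$ is assigned a public vector $a_v\in\mathbb F_q^d$ and must obtain the block $a_v\cdot m=\sum_i a_{v,i}m_i$. We call a protocol *$t$-private* if, for every $Z\subseteq V$ with $|Z|\le t$, the distribution of the view of $Z$ depends on $m$ only through $(a_v\cdot m)_{v\in Z}$. The cost is the number of transmitted symbols divided by $B$.

Shamir's scheme is the case $d=t+1$, with $m_1=s$, the other blocks uniform, and $a_v=(1,\beta_v,\dots,\beta_v^t)$ for distinct nonzero $\beta_v$. A $t$-private protocol for this case satisfies Definition 1.

The constructions proceed in three steps.

Step 1: We direct a flow through the network so that each participant receives at most one unit, while every sufficiently large set of participants receives more than $t$ units. Large sets can be given almost $\kappa/2$ units, which is where $\kappa\ge 2t+1$ enters.

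Step 2: We run a linear network code on this flow and fill $t$ units of its input with randomness. Any $t$ participants then learn nothing, while any large set can decode.

Step 3: We turn this into exact shares by local communication. A participant with many neighbours downloads its share from them. The others obtain theirs along short disjoint paths.

## III. TRANSPORT CODES

### A. Recap of Element-Connectivity

Let some vertices of a graph be designated as terminals. The terminals are *$\kappa$-element-connected* if any two are joined by $\kappa$ paths that share no edge and no non-terminal. By Menger's theorem, it suffices that each terminal be so joined to one fixed terminal. We use the following theorem of Hind and Oellermann [8], of which a short proof is given in [9].

*If the terminals are $\kappa$-element-connected and $e$ is an edge between two non-terminals, then they remain so after deleting $e$, or they remain so after contracting $e$.*

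### B. Flows with Unit Node Capacity

A *flow* $f$ assigns a nonnegative number to each of the two directions, or *arcs*, of each edge. No conservation is required. For $Y\subseteq V$, let $f^{\rm in}(Y)$ be the total value of the arcs entering $Y$. This function of $Y$ is submodular.

The next lemma is a fractional form of the orientation theorems of Király and Lau [10]. We include a proof because we need bounds on the in-degrees.

*Lemma 1 (Orientation):* Let $G$ have a $\kappa$-connected dealer and let $T\subseteq V$. There is a flow such that

(a) $f^{\rm in}(v)\le 1$ for $v\in V\setminus T$,

(b) $f^{\rm in}(Y)\ge\kappa/2$ for every $Y\subseteq V$ that meets $T$, and

(c) $f^{\rm in}(v)\le \kappa/2$ for $v\in T$.

*Proof:* Assume $T\neq\emptyset$, and take $T\cup\{D\}$ as the terminals. Replace each edge between $D$ and $T$ by $\kappa$ parallel edges, and subdivide every edge that joins two terminals. The terminals are $\kappa$-element-connected.

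Apply the theorem above until no two non-terminals are adjacent. This yields disjoint connected sets $Q_1,Q_2,\dots$ of non-terminals. Let $e_i$ be the set of terminals adjacent to $Q_i$, and discard $Q_i$ if $e_i$ is empty. Say that $e_i$ *crosses* $X$ if it meets both $X$ and its complement. Every nonempty $X\subseteq T$ is then crossed by at least $\kappa$ of the $e_i$.

Given a *tail* $x_i\in e_i$, say that $e_i$ *enters* $X$ if $e_i$ meets $X$ and $x_i\notin X$. We claim that the tails can be chosen at random so that each nonempty $X\subseteq T$ is entered at least $\kappa/2$ times in expectation. By the minimax theorem, it suffices to consider a distribution $\mu$ on these sets that minimizes the largest expected number of entries attainable by fixed tails.

Among such $\mu$, choose one that maximizes $\mathbb E|X|^2$. For fixed tails, the number of entries is submodular in $X$. If two sets in the support of $\mu$ intersected without being nested, we could move equal masses from them to their union and intersection, contradicting the choice of $\mu$. So any two sets in the support are disjoint or nested.

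Fix $e_i$. If it crosses some set in the support, let $X^*$ be a maximal such set, and pick $x\in e_i\cap X^*$ and $x'\in e_i\setminus X^*$. No set in the support that is crossed by $e_i$ contains both $x$ and $x'$. Hence one of these two choices of tail makes $e_i$ enter at least half of the mass that it crosses. Summing over $i$ proves the claim.

For each $i$, direct a tree from $x_i$ through $Q_i$, with the other members of $e_i$ as leaves. These trees are edge-disjoint, and they give each non-terminal in-degree at most one. If $e_i$ enters $Y\cap T$, then an arc of its tree enters $Y$. Undo the subdivisions, and let $f$ be the expected number of tree arcs on each arc of $G$. Then (a) and (b) hold.

Finally, take a flow of minimum total value subject to (a) and (b), and let $v\in T$. Every arc of positive value into $v$ enters a set for which (b) is tight. By submodularity, the tight sets containing $v$ are closed under intersection. The smallest of them is therefore entered by all these arcs, which gives (c). ∎

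*Lemma 2 (Unit capacity):* Let $G$ have a $\kappa$-connected dealer and let $0<\eta\le1$. There is a flow with $f^{\rm in}(v)\le1$ for all $v\in V$ and

$$f^{\rm in}(Y)\ \ge\ \frac{\kappa\left(1-(1-\eta)^{|Y|}\right)}{2+\eta\kappa}\qquad\text{for all }Y\subseteq V. \tag{2}$$

*Proof:* Put each participant in $T$ independently with probability $\eta$, and average the flows of Lemma 1. In the average, each participant receives at most $1+\eta\kappa/2$. Each $Y$ receives at least $\kappa/2$ times the probability that it meets $T$. Divide by $1+\eta\kappa/2$. ∎

An *$(L,\rho)$-flow* is a flow in which each participant receives at most $1$ and each set of at least $L$ participants receives more than $\rho$. We use two instances of (2).

- For $\kappa\ge5t$, take $\eta=3/(2\kappa)$. Since $(1-e^{-3/2})/3.5>0.2219$, there is an $(L,\rho)$-flow with

$$L=\kappa,\qquad \rho=0.22\kappa. \tag{3}$$

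- For $\kappa=2t+1$, take $\eta=1/(2\kappa^2)$ and put $\epsilon=1/(4\kappa)$. Since $\frac\kappa2\cdot\frac{1-\epsilon}{1+\epsilon}>\frac\kappa2-\frac14$, there is an $(L,\rho)$-flow with

$$L=\lceil 2\kappa^2\ln(4\kappa)\rceil,\qquad \rho=t+\tfrac14. \tag{4}$$

In both cases $\rho>t$.

### C. Information-theoretic Secrecy in the Transport Code

We now combine linear network coding [11], [12] with coset coding [13], as is standard in secure network coding [4], [5].

*Lemma 3 (Transport code):* Suppose that $G$ has an $(L,\rho)$-flow with $\rho>t$ rational. There are positive integers $N$, $A=\rho N$ and $B=(\rho-t)N$ such that, for all sufficiently large $q$, the following exist.

(a) A protocol in which the dealer holds $x\in\mathbb F_q^A$ and each participant $v$ receives a vector $E_vx$ of at most $N$ symbols. The matrices $E_v$ of any $L$ participants together have rank $A$.

(b) A $B\times A$ matrix $K$ that maps $\bigcap_{v\in Z}\ker E_v$ onto $\mathbb F_q^B$ whenever $|Z|\le t$.

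*Proof:* Multiply the flow by a large integer $\gamma$ and round down to integer capacities. For large $\gamma$, there is an integer $r>\rho\gamma$ such that every set of at least $L$ participants has incoming capacity at least $r$. Choose $\tau$ so that $(\tau-n)r\ge\rho\tau\gamma$ and $\rho\tau\gamma$ is an integer, and put $N=\tau\gamma$.

Run $\tau$ rounds. In each round, each arc into a participant carries as many symbols as its capacity. Each symbol is a linear combination of what its sender already holds. Thus each participant receives at most $N$ symbols.

Fix a set $X$ of $L$ participants. By the max-flow min-cut theorem, there are $r$ paths from $D$ to $X$ that respect the capacities, each of length at most $n$. Starting a new symbol on every path in every round delivers at least $(\tau-n)r\ge A$ symbols to $X$. So some $A\times A$ minor of the matrix seen by $X$ is a nonzero polynomial in the coding coefficients, of degree bounded independently of $q$. For large $q$, one choice of coefficients makes these minors nonzero for all $X$. This proves (a).

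Each subspace in (b) has dimension at least $A-tN=B$. That $K$ is invertible on a fixed $B$-dimensional subspace of it is again the non-vanishing of a nonzero polynomial. For large $q$, one $K$ serves all $Z$. ∎

To *transport* blocks $z=(z_1,\dots,z_e)$, the dealer chooses each $x_i$ independently and uniformly subject to $Kx_i=z_i$, and runs the protocol of Lemma 3 on each $x_i$. This takes at most $enN$ symbols.

Let $\lambda\in\mathbb F_q^e$ and write $\lambda\cdot x=\sum_i\lambda_ix_i$. Each participant $v$ can compute $E_v(\lambda\cdot x)$ from what it has received. Any $L$ participants can therefore supply $A$ symbols that determine $\lambda\cdot x$, and hence $K(\lambda\cdot x)=\lambda\cdot z$. We call this *opening* $\lambda\cdot z$. Such inner products are also the helper messages in product-matrix codes [14] and in SNEAK.

*Lemma 4 (Leakage):* Let $|Z|\le t$ and $\Lambda\subseteq\mathbb F_q^e$. Suppose that the view of $Z$ is a function of the vectors $E_vx_i$ with $v\in Z$ and the vectors $\lambda\cdot x$ with $\lambda\in\Lambda$. Then its distribution depends on $z$ only through $(\lambda\cdot z)_{\lambda\in\Lambda}$.

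*Proof:* By Lemma 3(b), $K$ has a linear right inverse $K^+$ whose image lies in $\bigcap_{v\in Z}\ker E_v$. Suppose that $\lambda\cdot z=\lambda\cdot z'$ for all $\lambda\in\Lambda$. The translation $x_i\mapsto x_i+K^+(z_i'-z_i)$ takes the uniform encoding of $z$ to that of $z'$. It changes none of the listed vectors. ∎

## IV. LINEAR COST FOR ALL $\kappa\ge5t$

Use the parameters (3). The dealer first transports $m$. A participant $v$ adjacent to the dealer then receives $a_v\cdot m$ directly. Any other participant $v$ has at least $\kappa=L$ participants as neighbours, and these open $a_v\cdot m$ to it.

*Theorem 1 (Secrecy and cost):* The protocol above is $t$-private and has cost at most $n(d+\rho)/(\rho-t)$, where $\rho=0.22\kappa$. In particular, every network with a $\kappa$-connected dealer and $\kappa\ge5t$ satisfies

$$\Gamma(G)\le\left(1+\frac{2t+1}{0.22\kappa-t}\right)n\le31n .$$

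*Proof:* After the transport, participant $v$ receives only functions of $a_v\cdot x$. Lemma 4 with $\Lambda=\{a_v:v\in Z\}$ gives privacy. At most $dnN+nA$ symbols are sent, and dividing by $B$ gives the cost. For the last statement, put $d=t+1$ and use $2t+1\le3t$ and $\rho-t\ge0.1t$. ∎

## V. LINEAR COST FOR ALL $\kappa\ge2t+1$

It suffices to treat $\kappa=2t+1$, and we use the parameters (4). A participant may now have fewer than $L$ neighbours, in which case its share must be relayed to it. We first find routes that overlap little, and then mask what travels on them.

### A. Stations and Fans

For the purpose of choosing routes, replace $D$ by $\kappa$ copies, each with the same neighbours as $D$. Let $\partial U$ denote the set of vertices outside $U$ that have a neighbour in $U$. Since the dealer is $\kappa$-connected,

$$|\partial U|\ge\kappa\qquad\text{for every nonempty }U\subseteq V. \tag{5}$$

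Call a participant *heavy* if it is adjacent to at least $L$ participants, and *light* otherwise. In the graph induced by the light participants, partition every component with at least $L$ vertices into connected *cells* of size between $L$ and $L^2$.

To do so, take a rooted spanning tree and repeatedly cut off a minimal rooted subtree with at least $L$ vertices. Each such subtree has at most $(L-1)^2+1$ vertices. Add the fewer than $L$ remaining vertices to an adjacent cell. Components with fewer than $L$ vertices contain no cells.

A *station* is a cell, a single heavy participant, or a copy of the dealer. A *fan* of a light participant $v$ consists of $\kappa$ paths that start at $v$, are otherwise disjoint, and end in $\kappa$ distinct stations. All vertices of a path except possibly the last must be light, and one path may have length zero.

Put $\sigma=\kappa L^2$, and call a fan *short* if it has at most $\sigma$ light vertices. Every fan can be truncated to a short one. Indeed, whenever a path meets a cell in which no path ends, we stop it there. Eventually the light vertices of the fan lie in at most $\kappa$ cells, or in one component with fewer than $L$ vertices.

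The following lemma uses an uncrossing argument familiar from vertex-connectivity network design (see, e.g., [15]).

*Lemma 5 (Avoiding a set):* Let $W$ be a set of light participants. At most $2\sigma L|W|$ light participants have no fan disjoint from $W$.

*Proof:* For a set $U$ of light participants disjoint from $W$, define

$$\partial'U=\partial U\setminus W,\qquad \bar U=U\cup\partial'U,\qquad \phi(U)=|\partial'U|+\#\{\text{cells meeting }U\}.$$

Let $v\notin W$ be a light participant with no fan disjoint from $W$. Delete $W$, make $v$ a source, and give capacity one to every other vertex. Allow only light vertices to pass flow to their neighbours. Allow every vertex to pass flow to its station, and join each station to a sink with capacity one.

An integral flow of value $\kappa$ would give a fan. Hence some set of fewer than $\kappa$ vertices and stations separates $v$ from the sink. The set $U$ of light vertices still reachable from $v$ then has $\phi(U)<\kappa$.

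Let $U_v$ be a smallest set with $v\in U_v$ and $\phi(U_v)<\kappa$. It is connected, and it meets fewer than $\kappa$ cells. Consequently $|\bar U_v|\le(\kappa-1)(L^2+1)\le\sigma$. By (5), $U_v$ contains a neighbour of $W$.

Consider two such participants $v,v'$ with $v\notin\bar U_{v'}$ and $v'\notin\bar U_v$. Write $U=U_v$ and $U'=U_{v'}$, and put $X=U\setminus\bar U'$ and $X'=U'\setminus\bar U$. Then $v\in X$, $v'\in X'$, and

$$\partial'X\subseteq(\partial'U\setminus U')\cup(\partial'U'\cap U),\qquad \partial'X'\subseteq(\partial'U'\setminus U)\cup(\partial'U\cap U').$$

It follows that $\phi(X)+\phi(X')\le\phi(U)+\phi(U')$, so one of $\phi(X),\phi(X')$ is less than $\kappa$. By minimality, $X=U$ or $X'=U'$. In either case $U$ and $U'$ are disjoint.

Now join two of these participants if one lies in the set $\bar U$ of the other. The resulting graph has average degree at most $2\sigma-2$, so it has an independent set containing at least a fraction $1/(2\sigma)$ of them. The corresponding sets $U_v$ are disjoint, and each contains one of the at most $(L-1)|W|$ light neighbours of $W$. Counting also the members of $W$, we obtain the bound $2\sigma(L-1)|W|+|W|\le2\sigma L|W|$. ∎

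*Lemma 6 (Low congestion):* One can choose a short fan for each light participant so that every light participant lies on at most $c=3\sigma^2L$ of the chosen fans.

*Proof:* Fans exist by Lemma 5 with $W=\emptyset$. The *load* of a light participant is the number of chosen fans that contain it.

Let $\omega$ be a probability distribution on the light participants. Let $\theta_v$ be the least $\theta\ge0$ such that $v$ has a fan avoiding $W_\theta=\{u:\omega(u)>\theta\}$. Then $v$ has a short fan of $\omega$-weight at most $\sigma\theta_v$, and Lemma 5 gives

$$\sum_v\theta_v=\int_0^\infty\#\{v:\theta_v>\theta\}\,d\theta\ \le\ 2\sigma L\int_0^\infty|W_\theta|\,d\theta=2\sigma L .$$

Thus some choice of short fans has $\omega$-average load at most $2\sigma^2L$. By the minimax theorem, there is a random choice under which every expected load is at most $2\sigma^2L$.

We round this choice by the method of Beck and Fiala [16]. Let $y_{v,F}$ be the probability that $v$ chooses the fan $F$. Suppose that $r>0$ of these variables are fractional. Call a light participant *active* if it lies on the fans of more than $2\sigma$ fractional variables. Fewer than $r/2$ participants are active, and at most $r/2$ of the equations $\sum_Fy_{v,F}=1$ involve a fractional variable.

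We can therefore move the fractional variables, preserving these equations and the active loads, until one more variable reaches $0$ or $1$. Repeat until all are integral. Once a participant is inactive, its load grows by at most $2\sigma$. Every final load is thus at most $2\sigma^2L+2\sigma\le c$. ∎

### B. The Protocol

Give the stations distinct nonzero labels $\alpha_S\in\mathbb F_q$, and give the participants distinct labels $\beta_v\in\mathbb F_q$. Put $d'=d+ct$ and

$$b_v=(a_v,\,1,\,\beta_v,\dots,\beta_v^{ct-1})\in\mathbb F_q^{d'} .$$

The dealer draws $p_1,\dots,p_{2t}$ independently, each a uniform vector of $d'$ blocks, and forms

$$P(y)=(m,0)+p_1y+\dots+p_{2t}y^{2t}.$$

Note that $b_v\cdot P(0)=a_v\cdot m$. The protocol has three phases.

1) The dealer transports the $d+2td'$ blocks of $m,p_1,\dots,p_{2t}$.

2) Every station $S$ learns $P(\alpha_S)$. If $S$ is a heavy participant $v$, then $L$ of its neighbours open the $d'$ blocks of $P(\alpha_S)$ to it, together with $a_v\cdot m$. If $S$ is a cell, then $L$ of its members open $P(\alpha_S)$ to one member, who passes it to the others. All messages of a cell travel along a spanning tree of that cell.

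3) Consider each light participant $v$ and each path of its fan from Lemma 6. If the path ends in station $S$, its last vertex sends the block $b_v\cdot P(\alpha_S)$ along the path to $v$.

*Theorem 2 (Delivery and cost):* Every participant $v$ obtains $a_v\cdot m$, and the cost is $O(td+t^{15})\,n$.

*Proof:* Heavy participants obtain their outputs in Phase 2. A light participant $v$ receives $2t+1$ values of the polynomial $b_v\cdot P(y)$, whose degree is at most $2t$, and interpolates at $y=0$.

Phase 1 uses at most $(d+2td')nN$ symbols. Phase 2 uses at most $(d'+1)A$ symbols per heavy participant and $2d'A|S|$ per cell $S$, so at most $2d'An$ in all. Phase 3 uses at most $(\sigma+\kappa)Bn$. Since $N=4B$ and $A=(4t+1)B$, the cost is $O(td+t^2c)\,n$. Finally, $t^2c=3t^2\kappa^2L^5=O(t^{14}\log^5(2t))$. ∎

*Theorem 3 (Information-theoretic Secrecy):* The protocol is $t$-private. Hence every network with a $(2t+1)$-connected dealer has $\Gamma(G)=O(t^{15}n)$.

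*Proof:* Fix $Z$ with $|Z|\le t$. Let $\Sigma$ be the set of stations that meet $Z$, so that $|\Sigma|\le t$. Let $J$ consist of $Z$ together with all light participants whose fan contains a light member of $Z$. Each light participant lies on its own fan, so Lemma 6 gives $|J|\le ct$.

For $v\in J\setminus Z$, let $\Sigma_v$ be the set of end stations of those paths of the fan of $v$ that meet $Z$. The paths are disjoint apart from $v$, so $|\Sigma_v|\le t$. For $v\in Z$, put $\Sigma_v=\emptyset$.

The hypothesis of Lemma 4 holds with $\Lambda$ corresponding to the following linear combinations of transported blocks:

(i) the blocks of $P(\alpha_S)$, for $S\in\Sigma$;

(ii) $a_v\cdot m$ and $b_v\cdot P(\alpha_S)$, for $v\in Z$ and all $S$;

(iii) $b_v\cdot P(\alpha_S)$, for $v\in J\setminus Z$ and $S\in\Sigma_v$.

It remains to show that the joint distribution of these combinations is the same for $m$ and $m+\delta$ whenever $a_v\cdot\delta=0$ for all $v\in Z$.

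Choose a polynomial $g(y)$ of degree less than $t$, with coefficients that are vectors of $ct$ blocks, such that $\Delta_0(y)=(\delta,\,y\,g(y))$ satisfies

$$b_v\cdot\Delta_0(y)=(a_v\cdot\delta)\prod_{S\in\Sigma_v}(1-y/\alpha_S)\qquad\text{for all }v\in J. \tag{6}$$

This is possible because the constant terms in (6) already agree, while each of the powers $y,\dots,y^t$ gives a Vandermonde system with $|J|\le ct$ equations in $ct$ unknown blocks. Now put

$$\Delta(y)=\Delta_0(y)\prod_{S\in\Sigma}(1-y/\alpha_S).$$

This polynomial has degree at most $2t$, and $\Delta(0)=(\delta,0)$. Replacing $P$ by $P+\Delta$ therefore changes $m$ to $m+\delta$ and keeps $p_1,\dots,p_{2t}$ uniform. It preserves (i) because of the last product, and it preserves (ii) and (iii) by (6). This proves privacy. The bound on $\Gamma(G)$ follows from Theorem 2 with $d=t+1$. ∎

## VI. LOWER BOUNDS

The bounds in this section apply to every protocol of Definition 1, whatever the form of its shares.

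### A. All Networks

Per-participant lower bounds were given in [3]. The following version allows the participants to use private randomness.

*Theorem 4 (Linear lower bound):* Every network has $\Gamma(G)\ge n-t$.

*Proof:* Fix a set $Z$ of $t$ participants, with joint view $\mathcal V$. Let $\mathrm{In}_v$ denote the messages received by $v$, and $\mathrm{In}_Z$ those received by members of $Z$. For $v\notin Z$,

$$H(s)=I(s;R_v,\mathrm{In}_v\mid\mathcal V)\le I(R_v;s,\mathcal V)+H(\mathrm{In}_v).$$

Since $s$ and the variables $R_v$ are independent,

$$\sum_{v\in V\setminus Z}I(R_v;s,\mathcal V)\le I(R_{V\setminus Z};s,\mathcal V)=I(R_{V\setminus Z};\mathrm{In}_Z\mid s,R_Z)\le H(\mathrm{In}_Z).$$

Summing the first inequality over $v\in V\setminus Z$ gives $(n-t)H(s)\le\sum_{v\in V}H(\mathrm{In}_v)$. ∎

### B. Quadratic Cost for All $t<\kappa\le2t$

Let $n>\kappa$, and put $w=\kappa-t$, $h=2t-\kappa$ and $\ell=n-h$. Arrange vertices $0,1,\dots,\ell$ on a cycle, with $0$ as the dealer, and join two of them if their cyclic distance is at most $w$. Add $h$ *hubs*, each adjacent to all other vertices. This graph $G_{n,t,\kappa}$ has $n$ participants and vertex connectivity $2w+h=\kappa$. Any $w$ consecutive participants on the cycle, together with the hubs, form a coalition of size $t$.

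Let $X_1,X_2,\dots$ be the transmissions in order of time. For a set $M$ of transmissions, $M^{<\tau}$ denotes its members before time $\tau$. Let $\mathrm{Tr}(Z)$ be the set of transmissions sent or received by members of $Z$.

We use the rectangle property of protocols (see, e.g., [17]). The event that the first $\tau-1$ transmissions take given values is a conjunction of one condition per node. Each condition involves only that node's transmissions and its private input, which is $R_v$ for a participant and $(s,R_D)$ for the dealer. The private inputs thus remain independent under this conditioning, and the conditional law of each depends only on the node's own transmissions.

Two consequences follow. First, $\mathrm{Tr}(Z)$ carries the same information about $s$ as the view of $Z$. Second, if $X_\tau$ is sent by $v$, there is a number $\nu_\tau$ such that, for every $M\supseteq\mathrm{Tr}(v)$,

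$$H(X_\tau\mid s,M^{<\tau})=\nu_\tau,\qquad\text{and also}\quad H(X_\tau\mid M^{<\tau})=\nu_\tau\ \text{ if }v\ne D. \tag{7}$$

Write $\nu(v)$ for the sum of $\nu_\tau$ over the transmissions sent by $v$.

The proof below splits the entropy crossing a cut by direction, as in the theory of directed information [18]. It shows that the backward part must grow along the cycle.

*Theorem 5 (Quadratic lower bound):* For $t<\kappa\le2t$ and $n>\kappa$,

$$\Gamma(G_{n,t,\kappa})\ \ge\ \frac{(n-\kappa)(n-\kappa+1)}{2(\kappa-t)} .$$

*Proof:* For $w\le j\le\ell-w$, let $C_j$ be the set of transmissions on the edges $\{u,v\}$ with $u\le j<v\le u+w$. Let $\|C_j\|$ be their total length. We show that

$$\|C_b\|\ge(b-w)H(s)\qquad\text{for }w<b\le\ell-w. \tag{8}$$

A transmission belongs to at most $w$ of the sets $C_b$, and $\ell-2w=n-\kappa$. Summing (8) over $b$ therefore proves the theorem.

Fix $b$. For $w\le j\le b$, let $M_j$ consist of $C_j$ and all transmissions sent or received by hubs. Call a member of $M_j$ *backward* if it lies in $C_j$ and is sent by the larger endpoint, or if it is sent to a hub by one of $j+1,\dots,b$. Call the other members *forward*. Let $\overleftarrow H_j$ and $\overrightarrow H_j$ be the sums of $H(X_\tau\mid M_j^{<\tau})$ over the backward and the forward members. By the chain rule, $H(M_j)=\overleftarrow H_j+\overrightarrow H_j$.

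*1) An upper estimate:* Let $w\le j<b$. Then $\mathrm{Tr}(j+1)\subseteq M_j\cup M_{j+1}$. Every member of $M_j\cup M_{j+1}$ is sent by $j+1$, or is a forward member of $M_j$, or is a backward member of $M_{j+1}$. Expanding in order of time, using (7) and dropping conditioning, we get

$$H(M_j,M_{j+1})\le\nu(j+1)+\overrightarrow H_j+\overleftarrow H_{j+1}.$$

Subtract $H(M_j)$ and sum over $j$. With $\nu^*=\nu(w+1)+\dots+\nu(b)$, this gives

$$\sum_{j=w}^{b-1}H(M_{j+1}\mid M_j)\ \le\ \nu^*+\overleftarrow H_b-\overleftarrow H_w. \tag{9}$$

*2) A lower estimate:* Let $T_j$ be the set of transmissions with an endpoint outside $\{j+1,\dots,b\}$. Then $M_j\subseteq T_j$ and $T_{j+1}=T_j\cup M_{j+1}$, and $T_b$ contains all transmissions. Hence

$$\sum_{j=w}^{b-1}H(M_{j+1}\mid s,T_j)=H(T_b\mid s)-H(T_w\mid s).$$

Expand both entropies on the right in order of time. By (7), a transmission whose sender lies outside $\{w+1,\dots,b\}$ contributes equally to both. The other transmissions contribute $\nu^*$ to $H(T_b\mid s)$. Those among them that belong to $T_w$ are backward members of $M_w$ or forward members of $C_b$. They contribute at most $\overleftarrow H_w+F$ to $H(T_w\mid s)$, where $F$ is the total length of the forward members of $C_b$. Therefore

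$$\sum_{j=w}^{b-1}H(M_{j+1}\mid s,T_j)\ \ge\ \nu^*-\overleftarrow H_w-F. \tag{10}$$

*3) Secrecy and recovery:* All backward members of $M_b$ lie in $C_b$, so $\overleftarrow H_b+F\le\|C_b\|$. Subtracting (10) from (9), and recalling that $M_j\subseteq T_j$, we obtain

$$\sum_{j=w}^{b-1}I(M_{j+1};\,s,T_j\mid M_j)\ \le\ \|C_b\|. \tag{11}$$

Fix $j$, and let $Z$ consist of the hubs and $j-w+1,\dots,j$. Then $|Z|=t$ and $M_j\subseteq\mathrm{Tr}(Z)\subseteq T_j$. Thus

$$\begin{aligned} I(M_{j+1};s,T_j\mid M_j)&\ge I(M_{j+1};s\mid\mathrm{Tr}(Z))\\ &=H(s\mid\mathrm{Tr}(Z))-H(s\mid\mathrm{Tr}(Z),M_{j+1})\\ &=H(s). \end{aligned}$$

The last equality holds because $Z$ learns nothing about $s$, while $\mathrm{Tr}(Z)\cup M_{j+1}$ contains all transmissions of the $t+1$ participants $Z\cup\{j+1\}$. Substituting in (11) gives (8). ∎

*Example 1:* Let $t=1$. The graph $G_{n,1,2}$ is a cycle, and every protocol on it has cost at least $(n-1)(n-2)/2$. In contrast, every $3$-connected network admits cost $O(n)$, and every $5$-connected network admits cost at most $31n$.

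## VII. DISCUSSION

Both sides of the threshold come from the same factor of two. With unit node capacities, $\kappa$ undirected paths guarantee a directed flow of nearly $\kappa/2$ to every large set, and secrecy uses up $t$ units of it. When $\kappa\le2t$, a coalition can cut the network locally, and every further participant along the cycle adds a secret's worth of traffic.

The protocols distribute any linear correlation, not only Shamir shares. For example, in Blom's scheme [19] each participant needs $t+1$ linear combinations of the coefficients of a random symmetric bivariate polynomial. Running the protocol of Section V a total of $t+1$ times gives every pair of participants a key that is hidden from any $t$ others. The total cost for all $\binom n2$ keys is $t^{O(1)}n$ times the length of one key.

Two questions remain. First, we have not optimized the exponent $15$, and the true dependence on $t$ for $2t<\kappa<5t$ is unknown. Second, our protocols amortize over blocks whose length grows with $n$. We do not know whether a single field element can be shared with $t^{O(1)}n$ transmissions on every $(2t+1)$-connected network.
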